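\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cK}{\mathcal K}
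\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title[Balanced metrics on Higgs bundles with arbitrary twist]{Existence and convergence of balanced metrics on Higgs bundles with arbitrary twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected projective manifold of dimension $n\ge1$ with a K\"ahler form $\omega$, and let $M$ be a hermitian holomorphic vector bundle on $X$. A \emph{twisted Higgs bundle} $(E,\phi)$ is a holomorphic vector bundle $E$, of rank $r$ say, together with a holomorphic map
\[\phi\colon M\otimes E\to E.\]
The Higgs bundles of Hitchin \cite{Hitchin} and Simpson \cite{Simpson1} have $M=TX$, and the Vafa--Witten equations on a surface lead to $M=K_X^{-1}$. Fix $c>0$. The Hitchin--Kobayashi correspondence \cite[Theorem 3.1]{ACGP} says that the Hitchin equation
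\begin{equation}\label{eq:hitchin}
i\Lambda F_h+c[\phi,\phi^*]=\lambda\Id
\end{equation}
for a hermitian metric $h$ on $E$ is solvable exactly when $(E,\phi)$ is slope-polystable.

Garcia-Fernandez and Ross \cite{GFR} proposed to approximate the solution by balanced metrics, which are defined by finite dimensional data. Assuming that $M$ is globally generated, they proved two theorems. The first is that balanced metrics exist at all large levels if and only if $(E,\phi)$ is Gieseker-polystable. The second is that if they converge smoothly, and satisfy a further hypothesis called ``weakly geometric'', then the limit solves \eqref{eq:hitchin} up to a conformal change. They expected that global generation could be removed and that the second theorem has a converse. In this paper we remove global generation from both theorems, replace the remaining hypotheses of the second by a $C^0$ bound, and prove its converse with a complete asymptotic expansion.

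Suppose that $\omega=iF_{h_L}$ for a hermitian line bundle $(L,h_L)$. Write $E(k)=E\otimes L^k$ and
\[d\nu=\frac{\omega^n}{(2\pi)^nn!},\qquad \Vol=\int_Xd\nu,\qquad \chi=\frac{h^0(E(k))}{r\Vol}.\]
A metric $h$ on $E$ and the metric $h\otimes h_L^k$ on $E(k)$ are denoted by the same letter. The definition in \cite{GFR} sees $\phi$ through the induced map $\phi_*\colon H^0(M)\otimes H^0(E(k))\to H^0(E(k))$, which is zero when $M$ has no sections. We therefore use the definition that Garcia-Fernandez, Keller and Ross \cite{GFKR} gave for $M=TX$, and show below that it extends that of \cite{GFR}. Fix $0<\beta\le1$ and set
\begin{equation}\label{eq:defC}
\fC(h)=\frac{\alpha\beta\,[\phi,\phi^*]}{1+\alpha|\phi|_h^2},\qquad \alpha=\frac{c}{\beta k}.
\end{equation}
Let $\Hilb(h)$ be the inner product on $H^0(E(k))$ given by
\[(s,t)_{\Hilb(h)}=\chi\int_X\big((\Id-\fC(h))s,t\big)_h\,d\nu.\]

\begin{definition}\label{def:balanced}
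The metric $h$ is \emph{balanced at level $k$} if $\sum_js_j(\cdot,s_j)_h=\Id$ for a $\Hilb(h)$-orthonormal basis $(s_j)$. We then call $\Hilb(h)$ a \emph{balanced inner product}.
\end{definition}

Our first result settles existence. Here and in the next two theorems $M$ is arbitrary, $(E,\phi)$ need not be simple, and no integrability condition is imposed on $\phi$.

\begin{theorem}\label{thm:gieseker}
There is a $k_0$, depending only on $X$, $L$, $E$ and $\beta$, such that for each $k\ge k_0$ the pair $(E,\phi)$ has a balanced metric at level $k$ if and only if it is Gieseker-polystable. In that case the balanced metrics at level $k$ form a single orbit of $\Aut(E,\phi)$.
\end{theorem}

The equation that appears as $k\to\infty$ is
\begin{equation}\label{eq:hitchinS}
i\Lambda F_h+c[\phi,\phi^*]+\tfrac12S_\omega\Id=\lambda'\Id,
\end{equation}
where $S_\omega=\Lambda\operatorname{Ric}(\omega)$ and $\lambda'$ is the topological constant found by integrating the trace. Multiplication by a fixed positive function takes the solutions of \eqref{eq:hitchin} bijectively to those of \eqref{eq:hitchinS}.

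\begin{theorem}\label{thm:expansion}
Let $(E,\phi)$ be Gieseker-polystable and let $h_\infty$ solve \eqref{eq:hitchinS}. Then there are metrics $h_k$, balanced at level $k$ for $k\ge k_0$, and smooth $h_\infty$-self-adjoint endomorphisms $A_1,A_2,\dots$ of $E$, such that for all $q,m\ge0$
\[\Big\|h_k-h_\infty\Big(\big(\Id+\sum_{j=1}^qk^{-j}A_j\big)\cdot,\cdot\Big)\Big\|_{C^m}\le C_{q,m}k^{-q-1}.\]
In particular $h_k\to h_\infty$ in $C^\infty$.
\end{theorem}

\begin{theorem}\label{thm:bounded}
Suppose that for infinitely many $k$ we are given a metric $h_k$ that is balanced at level $k$, and that $C^{-1}h_0\le h_k\le Ch_0$ for a fixed metric $h_0$ and constant $C$. Then $(E,\phi)$ is both Gieseker-polystable and slope-polystable, the sequence $(h_k)$ is relatively compact in $C^\infty$, and all of its limits solve \eqref{eq:hitchinS}.
\end{theorem}

So balanced metrics can be chosen to converge if and only if $(E,\phi)$ is polystable in both senses. If $(E,\phi)$ is slope-stable, then $h_k$ is unique up to scale, and after scaling it converges to the solution of \eqref{eq:hitchinS} with error $O(1/k)$ in every $C^m$.

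The next result shows that these theorems contain those of \cite{GFR}. It also shows that global generation is a severe restriction, because it forces the Higgs term to vanish.

\begin{theorem}\label{thm:decouple}
Suppose that $M$ and $E(k)$ are globally generated. Fix an inner product on $H^0(M)$ and give $M$ the quotient metric. Then an inner product on $H^0(E(k))$ is balanced in the sense of \cite{GFR} if and only if it is balanced in the sense of Definition \ref{def:balanced}. For such an inner product $[\phi_*,(\phi_*)^*]=0$, and the corresponding metric on $E$ satisfies $[\phi,\phi^*]=0$.
\end{theorem}

Thus a balanced metric in the sense of \cite{GFR} is always a balanced metric, in the sense of Wang \cite{W1}, on the bundle $E$ alone. Theorems \ref{thm:gieseker}--\ref{thm:bounded} also cover pairs whose underlying bundle is unstable, such as Hitchin's $K_X^{1/2}\oplus K_X^{-1/2}$ on a curve of genus at least two. Finally, Theorem \ref{thm:iteration} gives an explicit iteration that converges to a balanced metric from any starting point, whenever one exists.

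\subsection{Proofs and techniques}
Balanced inner products are the critical points of a functional $\cK$ of Kempf--Ness type. Everything rests on one observation: along a geodesic, $\cK$ is a linear function plus an integral of logarithms of sums of exponentials with non-negative coefficients (Lemma \ref{lem:expsum}). This gives convexity. It also gives the slope at infinity, in which a subsheaf that is not invariant under $\phi$ gains an amount independent of $k$ and loses only $O(1/k)$. Theorem \ref{thm:gieseker} follows, and sections of $M$ are never used.

The same observation bounds the third derivative of $\cK$ by the second. For Theorem \ref{thm:expansion} we follow the scheme of Donaldson \cite{D1} and Wang \cite{W2}, which is to solve the balanced equation to all orders in $1/k$ and then perturb. Because of the third derivative bound we need to estimate the Hessian at one point only. Automorphisms are dealt with by comparing the approximate solution with the nearest exact one. For Theorem \ref{thm:bounded} we use the bound in the other direction. An invariant subsheaf with the same slope as $E$ gives a geodesic with slope $O(k^{-2})$ at infinity, so its Hessian is $O(k^{-2})$, and this is small enough to produce a holomorphic splitting in the limit.

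\subsection{Comparison with Other Work}
When $\phi=0$, the link between balanced metrics and Gieseker stability is due to Wang \cite{W1}, with further proofs by Phong--Sturm \cite{PS} and Hashimoto--Keller \cite{HK}. The last of these also proceeds by computing slopes at infinity. Convergence for slope-stable bundles is proved in \cite{W2}. Keller \cite{Keller} extended both results to filtered bundles, which by dimensional reduction covers certain special solutions of the Hitchin and Vafa--Witten equations, with a different notion of balanced metric. The use of balanced metrics to compute solutions of \eqref{eq:hitchin} was suggested by Donagi--Wijnholt \cite{DW}.

Besides \cite{GFR}, the closest work is \cite{GFKR}. Definition \ref{def:balanced} and the potential $\log(1+\alpha|\phi|^2)$ come from there, and the case singled out in that paper is $M=TX$, $c=1$, $\beta=1/(2r-2)$. Its authors show that a balanced Higgs bundle is Gieseker-semistable, and stable if irreducible, and that the limit of a convergent sequence of balanced metrics solves the Hitchin equation. These results take the existence of balanced metrics as a hypothesis. A converse to the second was announced for a sequel, which to our knowledge has not appeared. Theorems \ref{thm:gieseker} and \ref{thm:expansion} supply the converses of both.

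Our weight computation is modelled on the Geometric Invariant Theory of decorated sheaves, as in \cite[\S4.4]{HL}, \cite{Schmitt} and \cite[\S3]{GFR}. Bounding third derivatives by second derivatives is a known device in convex optimization \cite{Bach}, and has been used for Kempf--Ness functions in \cite{BFGOWW}.

\subsection{Organization}
In \secref{sec:balanced} we study the functional $\cK$ and prove Theorem \ref{thm:decouple}. Its slope at infinity is estimated in \secref{sec:weights}, and Theorem \ref{thm:gieseker} is deduced in \secref{sec:existence}. We construct approximate solutions in \secref{sec:asymptotics} and prove Theorems \ref{thm:expansion} and \ref{thm:bounded} in \secref{sec:limits}. The iteration is treated in \secref{sec:iteration}.

\section{Balanced metrics}\label{sec:balanced}

\subsection{Conventions}
A subsheaf $F\subset E$ is \emph{invariant} if $\phi(M\otimes F)\subset F$. For $F\neq0$ let $p_F$ be its Hilbert polynomial divided by its rank, and order polynomials by their values at large arguments. The pair $(E,\phi)$ is \emph{Gieseker-stable} (resp.\ \emph{semistable}) if $p_F<p_E$ (resp.\ $p_F\le p_E$) for all invariant $0\ne F\subsetneq E$. It is \emph{Gieseker-polystable} if it is a direct sum of stable pairs $(E_i,\phi_i)$ with $p_{E_i}=p_E$. The slope notions are defined in the same way, using subsheaves with $0<\rk F<r$ and the slope $\mu$, which we normalize so that $\mu(F\otimes L)=\mu(F)+1$. The saturation of an invariant subsheaf is invariant, so it is enough to test saturated subsheaves.

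For a local unitary frame $(m_b)$ of $M$ put $\phi_b=\phi(m_b\otimes\cdot)$. Then
\[[\phi,\phi^*]=\sum_b[\phi_b,\phi_b^*],\qquad |\phi|^2=\sum_b\tr\phi_b\phi_b^*.\]
For $\sigma\in\End E$ we write $[\sigma,\phi]$ for the map $M\otimes E\to E$ with components $[\sigma,\phi_b]$. Let
\[\fa=\{a\in H^0(\End E):[a,\phi]=0\}.\]
This is a finite dimensional algebra whose group of units is $\Aut(E,\phi)$. Since $\pm[\phi,\phi^*]\le|\phi|^2\Id$ and $\beta\le1$, the endomorphism $\fC=\fC(h)$ satisfies
\begin{equation}\label{eq:Cfacts}
\frac{\Id}{1+\alpha|\phi|^2}\le\Id-\fC\le2\Id,\qquad \tr(a\fC)=0\quad\text{for }a\in\fa.
\end{equation}
In particular $\Hilb(h)$ is positive definite.

We always take $k\ge1$ such that $E(k)$ is globally generated, and write $V=H^0(E(k))$ and $N=\dim V$. Evaluation is a fibrewise surjective holomorphic section $\rho$ of $\Hom(V,E(k))$. Each $a\in H^0(\End E)$ induces $a_*\in\End V$ with $\rho a_*=a\rho$. For linear maps, $|\cdot|$ is the Frobenius norm. On $\End V$ we write $\|\cdot\|$ for the operator norm. Norms in $L^p$ are taken with respect to $d\nu$.

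Let $\cH$ be the space of inner products on $V$. For $H\in\cH$ the Fubini--Study metric $h=\FS(H)$ is the quotient metric, characterized by $\rho\rho^*=\Id$. Define
\begin{equation}\label{eq:defQ}
Q=Q(H)=\chi\int_X\rho^*(\Id-\fC(h))\rho\,d\nu,\qquad\text{so that}\quad\Hilb(\FS(H))=H(Q\cdot,\cdot).
\end{equation}
Then $Q>0$ and $\tr Q=N$. A metric $h$ is balanced if and only if $\FS(\Hilb(h))=h$. Hence $H$ is balanced if and only if $Q(H)=\Id$, and $\FS$ and $\Hilb$ are inverse bijections between balanced inner products and balanced metrics. Both sets are preserved by $\Aut(E,\phi)$.

\subsection{Balanced metrics as critical points}
The space $\cH$ is a symmetric space of non-positive curvature. Its geodesics through $H$ are
\[H_t=H(e^{-tu}\cdot,\cdot),\]
where $u\in\End V$ is $H$-self-adjoint, and they have speed $|u|$. Any two points are joined by a unique geodesic. Taking determinants relative to fixed reference metrics, define
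\[\cK(H)=\int_X\Big(-\log\det\FS(H)+\beta\log\big(1+\alpha|\phi|^2_{\FS(H)}\big)\Big)d\nu+\chi^{-1}\log\det H.\]

Given $H$ and $u$, we use the following notation throughout. We put $h=\FS(H)$ and $f(t)=\cK(H_t)$, and take norms and adjoints with respect to $H$ and $h$. We choose an $H$-orthonormal basis $(s_j)$ with $us_j=u_js_j$. For a set $I$ of indices, $s_I$ is the wedge product of the $s_j$ with $j\in I$, and $u_I=\sum_{j\in I}u_j$. Finally
\[\sigma=\rho u\rho^*\in C^\infty(\End E),\qquad \eta=\rho u-\sigma\rho\in C^\infty(\Hom(V,E(k))).\]
Note that $\eta\rho^*=0$, and that
\begin{equation}\label{eq:Gt}
\FS(H_t)=h(G_t^{-1}\cdot,\cdot),\qquad G_t=\rho e^{tu}\rho^*=\sum_je^{tu_j}s_j(\cdot,s_j)_h.
\end{equation}

\begin{lemma}\label{lem:expsum}
Up to an additive constant,
\begin{equation}\label{eq:expsum}
f(t)=\int_X\big((1-\beta)\log D_t+\beta\log\widetilde D_t\big)d\nu-t\chi^{-1}\tr u,
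\end{equation}
where
\[D_t=\sum_{|I|=r}e^{tu_I}|s_I|^2,\qquad \widetilde D_t=D_t+\alpha\sum_{b,j}\sum_{|J|=r-1}e^{t(u_j+u_J)}|\phi_bs_j\wedge s_J|^2.\]
Consequently $f$ is convex, and for $u\ne0$ and $t\ge0$
\begin{equation}\label{eq:concordant}
f'(t)-f'(0)\ge\frac{1-e^{-2r\|u\|t}}{2r\|u\|}\,f''(0).
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Binet formula gives $\det G_t=D_t$. Applied to $G_t+v(\cdot,v)_h$, whose determinant is $D_t(1+(G_t^{-1}v,v)_h)$, it also gives
\[D_t\,|v|^2_{\FS(H_t)}=\sum_{|J|=r-1}e^{tu_J}|v\wedge s_J|^2\qquad\text{for }v\in E(k)_x.\]
Since
\[|\phi|^2_{\FS(H_t)}=\sum_b\tr(\phi_bG_t\phi_b^*G_t^{-1})=\sum_{b,j}e^{tu_j}|\phi_bs_j|^2_{\FS(H_t)},\]
we get $D_t(1+\alpha|\phi|^2_{\FS(H_t)})=\widetilde D_t$. This proves \eqref{eq:expsum}.

At each point of $X$, both $D_t$ and $\widetilde D_t$ are non-zero finite sums $\sum c_\gamma e^{t\gamma}$ with $c_\gamma\ge0$ and $|\gamma|\le r\|u\|$. The first three derivatives of the logarithm of such a sum are the mean, the variance and the third central moment of $\gamma$, for the probabilities proportional to $c_\gamma e^{t\gamma}$. Thus $f''\ge0$ and $|f'''|\le2r\|u\|f''$. Hence $f''(t)\ge e^{-2r\|u\|t}f''(0)$, which integrates to \eqref{eq:concordant}.
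\end{proof}

\begin{lemma}\label{lem:derivatives}
We have
\begin{align}
f'(0)&=\int_X\tr\big((\Id-\fC)\sigma\big)d\nu-\chi^{-1}\tr u=\chi^{-1}\tr\big((Q-\Id)u\big),\label{eq:first}\\
f''(0)&\ge\int_X\left(\frac{|\eta|^2}{1+\alpha|\phi|^2}+\frac ck\,\frac{|[\sigma,\phi]|^2}{(1+\alpha|\phi|^2)^2}\right)d\nu.\label{eq:second}
\end{align}
Moreover, pointwise on $X$,
\begin{equation}\label{eq:dbar}
\dbar\sigma=\eta\,\dbar\rho^*,\qquad|\dbar\rho^*|^2=nrk+\tr(i\Lambda F_h).
\end{equation}
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:expsum} is $\Psi(G_t)$, where
\[\Psi(G)=\log\det G+\beta\log\Big(1+\alpha\sum_b\tr(\phi_bG\phi_b^*G^{-1})\Big).\]
The derivative of $\Psi$ at $\Id$ is $Y\mapsto\tr((\Id-\fC)Y)$, which gives \eqref{eq:first}. As $\rho u^2\rho^*=\sigma^2+\eta\eta^*$, we have $G_t=e^{t\sigma}+\frac12t^2\eta\eta^*+O(t^3)$. So at $t=0$
\[\frac{d^2}{dt^2}\Psi(G_t)=\tr\big((\Id-\fC)\eta\eta^*\big)+\beta\frac{d^2}{dt^2}\log(1+\alpha y),\qquad y(t)=\sum_b|e^{-t\sigma/2}\phi_be^{t\sigma/2}|^2.\]
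Diagonalizing $\sigma$ shows that $y''(0)=|[\sigma,\phi]|^2$ and $(y')^2\le yy''$. Hence $(\log(1+\alpha y))''\ge\alpha y''/(1+\alpha y)^2$. Together with \eqref{eq:Cfacts} and $\alpha\beta=c/k$ this proves \eqref{eq:second}.

Since $\rho$ is holomorphic and $\rho\rho^*=\Id$, we have $\rho\,\dbar\rho^*=0$. Therefore $\dbar\sigma=\rho u\,\dbar\rho^*=\eta\,\dbar\rho^*$. The form $\dbar\rho^*$ is the second fundamental form of $E(k)$ as a quotient of the flat bundle $X\times V$, so the curvature of $E(k)$ is $(\dbar\rho^*)^*\wedge\dbar\rho^*$. Applying $\tr i\Lambda$ gives the last identity.
\end{proof}

\begin{corollary}\label{cor:unique}
\leavevmode
\begin{enumerate}
\item The balanced inner products are the critical points of $\cK$, and they minimize $\cK$.
\item If $f''(0)=0$ then $\sigma\in\fa$ and $u=\sigma_*$.
\item Any two balanced inner products differ by an element of $\Aut(E,\phi)$.
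\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{eq:first} and convexity. If $f''(0)=0$ then $\eta=0$ and $[\sigma,\phi]=0$ by \eqref{eq:second}. So $\dbar\sigma=0$ by \eqref{eq:dbar}, and $\rho u=\sigma\rho$, which is (2). If $H$ and $H_1$ are both balanced then $f'(0)=f'(1)=0$, so $f''(0)=0$. By (2), $H_1$ is the pullback of $H$ by $e^{-\sigma/2}\in\Aut(E,\phi)$.
\end{proof}

\subsection{The globally generated case}
Assume for this subsection only that $M$ is globally generated. Let $(t_b)$ be an orthonormal basis for the chosen inner product on $H^0(M)$, and put
\[\psi_b=\phi(t_b\otimes\cdot)\in H^0(\End E),\qquad\Phi_b=(\psi_b)_*,\qquad Z=[\phi_*,(\phi_*)^*]=\sum_b[\Phi_b,\Phi_b^*].\]
In our notation, $H$ is balanced in the sense of \cite{GFR}, with parameter $\delta>0$, if
\begin{equation}\label{eq:GFR}
Q^0:=\chi\int_X\rho^*\rho\,d\nu=\Id+\kappa Z,\qquad\text{where }\kappa=\frac{\delta}{1+\sum_b|\Phi_b|^2}>0.
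\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:decouple}]
The quotient metric on $M$ satisfies $\sum_bt_b(\cdot,t_b)=\Id$, so $[\phi,\phi^*]=\sum_b[\psi_b,\psi_b^*]$. For any $H\in\cH$ set
\[\xi_b=\Phi_b\rho^*-\rho^*\psi_b,\qquad\Xi=\sum_b\xi_b^*\xi_b\ge0.\]
From $\rho\Phi_b=\psi_b\rho$ we get $\rho\xi_b=0$. Hence $\rho\Phi_b\Phi_b^*\rho^*=\psi_b\psi_b^*$ and $\rho\Phi_b^*\Phi_b\rho^*=\psi_b^*\psi_b+\xi_b^*\xi_b$, and so
\begin{equation}\label{eq:bochner}
\rho Z\rho^*=[\phi,\phi^*]-\Xi.
\end{equation}
If $\Xi$ vanishes identically then also $\rho\Phi_b^*=\psi_b^*\rho$, and so $\rho Z=[\phi,\phi^*]\rho$. In that case $Z=0$ if and only if $[\phi,\phi^*]=0$.

Suppose that \eqref{eq:GFR} holds. Commutators are trace free, so \eqref{eq:bochner} gives
\[\kappa|Z|^2=\tr(Q^0Z)=-\chi\int_X\tr\Xi\,d\nu.\]
Thus $Z=0$ and $\Xi=0$. Therefore $[\phi,\phi^*]=0$ and $Q=Q^0=\Id$.

Suppose conversely that $Q=\Id$. Then
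\[0=\tr(QZ)=-\chi\int_X\Big(\tr\big(\fC[\phi,\phi^*]\big)+\tr\big((\Id-\fC)\Xi\big)\Big)d\nu.\]
Both terms of the integrand are non-negative, because $\fC$ is a positive multiple of $[\phi,\phi^*]$ and $\Id-\fC>0$. Thus $[\phi,\phi^*]=0$ and $\Xi=0$. Therefore $Z=0$ and $Q^0=Q=\Id$, so \eqref{eq:GFR} holds.
\end{proof}

\begin{remark}
In \cite{GFR} the inner product on $H^0(M)$ is the $L^2$ product of a given metric on $M$, and \eqref{eq:GFR} depends on that metric only through this inner product. By Theorems \ref{thm:bounded} and \ref{thm:decouple}, the Hitchin equation obtained in the limit is the one formed with the associated quotient metric on $M$. This is how we read the convergence theorem of \cite{GFR}.
\end{remark}

\section{Weights and Subsheaves}\label{sec:weights}

\subsection{Sections of subsheaves}
For a subsheaf $F\subset E$ define
\[\theta(F)=\theta_k(F)=\rk F-\frac rN\,h^0(F(k)).\]
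Thus $\theta(0)=\theta(E)=0$. The following lemma is standard (compare \cite[Theorem 4.4.1]{HL}). It does not involve $\phi$, and it fixes the $k_0$ of Theorem \ref{thm:gieseker}.

\begin{lemma}\label{lem:subsheaves}
There is a $k_0=k_0(X,L,E,\beta)$ such that for $k\ge k_0$ the bundle $E(k)$ is globally generated without higher cohomology, and every saturated $F\subset E$ with $0<\rk F<r$ satisfies the following.
\begin{enumerate}
\item $\theta(F)>-\beta/r$.
\item $\theta(F)$ is positive, zero or negative according as $p_F<p_E$, $p_F=p_E$ or $p_F>p_E$.
\item If $p_F\ge p_E$ then $F(k)$ is globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
The Le Potier--Simpson estimate (\cite[Corollary 1.7]{Simpson2}, \cite[\S3.3]{HL}) provides a constant $B=B(X,L,r)$ such that
\[h^0(G)\le\rk G\cdot\Vol\cdot[\mu(G)+B]_+^n\]
for every slope-semistable torsion free sheaf $G$ of rank at most $r$, where $[x]_+=\max(x,0)$. Suppose that $\mu(F)\le-m_0$. Applying the estimate to the Harder--Narasimhan factors of $F(k)$ gives
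\[h^0(F(k))\le\Vol\cdot\big((\rk F-1)[k+\mu_{\max}(E)+B]_+^n+[k-m_0+B]_+^n\big).\]
For large $k$ the right hand side is a polynomial with the same leading term as $\rk F\cdot p_E(k)$. Fix $m_0$ so large that its next coefficient is the smaller of the two for every value of $\rk F$, and that $-m_0<\mu(E)$. Then $p_F<p_E$, and $\theta(F)>0$ for all $k$ beyond a bound independent of $F$.

By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the saturated subsheaves with $\mu(F)>-m_0$ form a bounded family. So they have finitely many Hilbert polynomials, and for large $k$ all the $F(k)$ are globally generated without higher cohomology. For them $\theta(F)=\rk F\,(1-p_F(k)/p_E(k))$. This is uniformly $O(1/k)$, and has the stated sign once $k$ is large.
\end{proof}

\subsection{The slope at infinity}
Let $H$ and $u$ be given. For $\tau\in\mathbb R$ let $U_\tau\subset V$ be the span of the $s_j$ with $u_j\ge\tau$, and let $F_\tau\subset E$ be the saturation of the subsheaf generated by $U_\tau\otimes L^{-k}$. As in \cite{GFR}, put $\mathbf 1_F=0$ if $F$ is invariant and $\mathbf 1_F=1$ otherwise. We write $f'(\infty)=\lim_{t\to\infty}f'(t)$.

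\begin{proposition}\label{prop:slope}
\leavevmode
\begin{enumerate}
\item For every $u$,
\begin{equation}\label{eq:slope}
\frac{f'(\infty)}{\Vol}\ge\int_{\mathbb R}\Big(\rk F_\tau-\frac rN\dim U_\tau+\frac\beta r\mathbf 1_{F_\tau}\Big)d\tau.
\end{equation}
\item If $F$ is invariant, $F(k)$ is globally generated and $u$ is the orthogonal projection onto $H^0(F(k))$, then $f'(\infty)=\Vol\cdot\theta(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ and $\widetilde w$ be the largest exponents in $D_t$ and $\widetilde D_t$ whose coefficients do not vanish identically on $X$. These coefficients are sums of squared norms of holomorphic sections of $\det(E(k))$ and $M^*\otimes\det(E(k))$, so they are non-zero almost everywhere. By \eqref{eq:expsum} and dominated convergence,
\begin{equation}\label{eq:slopeexact}
\frac{f'(\infty)}{\Vol}=w-\frac rN\tr u+\beta(\widetilde w-w).
\end{equation}

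Go through the $s_j$ in order of decreasing $u_j$, and keep those that are generically independent of the ones already kept. This selects sections $e_1,\dots,e_r$ with eigenvalues $\gamma_1\ge\dots\ge\gamma_r$, such that the $e_i$ with $\gamma_i\ge\tau$ form a basis of $F_\tau(k)$ at a general point. If $s_I\not\equiv0$ then at most $\rk F_\tau$ of its factors lie in $U_\tau$, for every $\tau$. Hence $w=\sum_i\gamma_i$. For $\tau_0<\min_ju_j$ we have
\[w=r\tau_0+\int_{\tau_0}^\infty\rk F_\tau\,d\tau,\qquad\tr u=N\tau_0+\int_{\tau_0}^\infty\dim U_\tau\,d\tau.\]
So $w-\frac rN\tr u$ is the integral of the first two terms in \eqref{eq:slope}.

The sheaf $F_\tau$ is constant on each interval $(\gamma_{p+1},\gamma_p]$ with $1\le p<r$, and is $0$ or $E$ elsewhere. Suppose that it is not invariant on one of these intervals. The map $M\otimes F_\tau\to E/F_\tau$ is then non-zero, and it is generically non-zero because $E/F_\tau$ is torsion free. So at a general point there are $b$ and $i\le p<j$ such that $\phi_be_i$ has a non-zero component along $e_j$. This means that $\phi_be_i\wedge\bigwedge_{l\ne j}e_l\ne0$, and hence
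\[\widetilde w\ge w+\gamma_i-\gamma_j\ge w+\gamma_p-\gamma_{p+1}.\]
There are fewer than $r$ intervals and $\widetilde w\ge w$ in any case, so $r(\widetilde w-w)\ge\int\mathbf 1_{F_\tau}d\tau$. This proves (1).

In the situation of (2), the sections with $u_j=1$ generate $F(k)$, and their images under $\phi_b$ also lie in $F(k)$. A wedge product that is not identically zero has at most $\rk F$ factors in $F(k)$. So $w=\widetilde w=\rk F$, and (2) follows from \eqref{eq:slopeexact}.
\end{proof}

\section{Stability and the Existence of a Balanced Metric}\label{sec:existence}

In this section $k\ge k_0$. Theorem \ref{thm:gieseker} is the combination of Corollary \ref{cor:unique}(3) with the next two propositions.

\subsection{Necessity of stability}

\begin{proposition}\label{prop:necessity}
If $(E,\phi)$ has a balanced metric at level $k$ then it is Gieseker-polystable.
\end{proposition}

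\begin{proof}
Let $H$ be balanced, and let $F$ be a saturated invariant subsheaf with $0<\rk F<r$ and $p_F\ge p_E$. By Lemma \ref{lem:subsheaves}, $F(k)$ is globally generated and $\theta(F)\le0$. Let $u$ be the orthogonal projection onto $H^0(F(k))$. Convexity and Proposition \ref{prop:slope}(2) give
\[0=f'(0)\le f'(\infty)=\Vol\cdot\theta(F)\le0.\]
So $\theta(F)=0$ and $p_F=p_E$, which proves semistability. Moreover $f''(0)=0$, so $u=\sigma_*$ with $\sigma\in\fa$ by Corollary \ref{cor:unique}(2). As $E(k)$ and $F(k)$ are globally generated, $\sigma$ is an idempotent with image $F$.

Thus every saturated invariant subsheaf with $p_F=p_E$ is the image of an idempotent in $\fa$. This property and semistability both pass to direct summands of $(E,\phi)$. Polystability follows by induction on the rank.
\end{proof}

\subsection{Sufficiency of stability}
The denominator in \eqref{eq:defC} couples the summands of a direct sum, so a direct sum of balanced metrics need not be balanced. We therefore treat all the summands at once.

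\begin{proposition}\label{prop:sufficiency}
If $(E,\phi)$ is Gieseker-polystable then it has a balanced metric at level $k$.
\end{proposition}

\begin{proof}
Write $E=\bigoplus E_i$ with $(E_i,\phi_i)$ stable and $p_{E_i}=p_E$, and put $V_i=H^0(E_i(k))$. Higher cohomology vanishes, so $\dim V_i=\chi\Vol\cdot\rk E_i$. Fix $H\in\cH$ for which the $V_i$ are orthogonal. Let $\mathfrak p$ be the space of self-adjoint $u$ that preserve each $V_i$ and are trace free on it.

We claim that $f'(\infty)>0$ for all non-zero $u\in\mathfrak p$. Since $U_\tau\subset H^0(F_\tau(k))$, the integrand in \eqref{eq:slope} is at least $\theta(F_\tau)+\frac\beta r\mathbf 1_{F_\tau}$. By Lemma \ref{lem:subsheaves} and semistability, this is positive if $F_\tau$ is not invariant and non-negative if it is. Suppose that $f'(\infty)\le0$. The integrand is a left continuous step function, so it vanishes for every $\tau$. Hence $U_\tau=H^0(F_\tau(k))$, the sheaf $F_\tau$ is invariant, and either $F_\tau=0$ or $p_{F_\tau}=p_E$. As $u$ preserves the $V_i$, the sheaf $F_\tau$ is a direct sum of invariant subsheaves of the $E_i$. By stability each of these is $0$ or $E_i$. So every $U_\tau$ is a sum of some of the $V_i$. Thus $u$ is scalar on each $V_i$, and so $u=0$. This proves the claim.

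The subsets $\{u:f'(t)>0\}$ of the unit sphere of $\mathfrak p$ are open and increase with $t$, and by the claim they cover the sphere. By compactness one of them is the whole sphere. It follows that $\cK$ attains a minimum on
\[\{H(e^{-u}\cdot,\cdot):u\in\mathfrak p\}.\]
This is the set of inner products that make the $V_i$ orthogonal and have the same determinant as $H$ on each $V_i$. At the minimum the $E_i$ are orthogonal for the Fubini--Study metric, so $\fC$ preserves each $E_i$ and $Q$ preserves each $V_i$. By \eqref{eq:first}, $Q$ is scalar on each $V_i$. The projection onto $E_i$ lies in $\fa$, so \eqref{eq:Cfacts} gives
\[\tr(Q|_{V_i})=\chi\int_X\tr\big((\Id-\fC)|_{E_i}\big)d\nu=\chi\Vol\cdot\rk E_i=\dim V_i.\]
Hence $Q=\Id$.
\end{proof}

\section{Asymptotics of the Balanced Condition}\label{sec:asymptotics}

Call a set of metrics on $E$ \emph{bounded} if it is bounded in every $C^m$ and bounded below by a fixed metric. In this section error terms are taken in every $C^m$ norm. We write $O(k^{-\infty})$ for a term that is $O(k^{-q})$ for all $q$.

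\subsection{Asymptotic Expansion}
For a metric $g$ on $E$ let $B_k(g)=\sum_jt_j(\cdot,t_j)_g$ be the Bergman function, where $(t_j)$ is an orthonormal basis of $V$ for the $L^2$ product of $g$. We use its expansion in the form given in \cite[Theorems 4.1.1 and 4.1.2]{MM}. For every $q$,
\begin{equation}\label{eq:bergman}
k^{-n}B_k(g)=\Id+\sum_{j=1}^qk^{-j}\mathbf b_j(g)+O(k^{-q-1}),\qquad\mathbf b_1(g)=i\Lambda F_g+\tfrac12S_\omega\Id,
\end{equation}
uniformly for $g$ in a bounded set. The $\mathbf b_j(g)$ are polynomials in the curvatures of $g$ and $\omega$ and their covariant derivatives. By Riemann--Roch, $\chi$ is a polynomial in $k$ for large $k$, and integrating the trace of \eqref{eq:bergman} shows that it begins $k^n+\lambda'k^{n-1}$.

Define $R_k(h)=\sum_js_j(\cdot,s_j)_h$, where $(s_j)$ is $\Hilb(h)$-orthonormal. This endomorphism is $h$-self-adjoint, and
\begin{equation}\label{eq:FSHilb}
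\FS(\Hilb(h))=h(R_k(h)^{-1}\cdot,\cdot).
\end{equation}

\begin{lemma}\label{lem:Rexpansion}
There are nonlinear differential operators $\cR_j$, each a smooth function of a finite jet of $h$, such that for every $q$
\[R_k(h)=\Id+\sum_{j=1}^qk^{-j}\cR_j(h)+O(k^{-q-1})\]
uniformly for $h$ in a bounded set. The first is
\[\cR_1(h)=i\Lambda F_h+c[\phi,\phi^*]+(\tfrac12S_\omega-\lambda')\Id.\]
\end{lemma}

\begin{proof}
Put $\widehat h=h((\Id-\fC(h))\cdot,\cdot)$. Then $\Hilb(h)$ is $\chi$ times the $L^2$ product of $\widehat h$, and so
\[R_k(h)=\chi^{-1}B_k(\widehat h)(\Id-\fC(h))^{-1}.\]
Pointwise, $\fC(h)$ is a smooth function of $h$ and $1/k$, including at $1/k=0$, and $\fC(h)=ck^{-1}[\phi,\phi^*]+O(k^{-2})$. So the metrics $\widehat h$ lie in a bounded set. Apply \eqref{eq:bergman} to them and expand each factor in $1/k$ by Taylor's theorem.
\end{proof}

The next identity removes the obstructions that come from automorphisms.

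\begin{lemma}\label{lem:unobstructed}
If $(E,\phi)$ is Gieseker-polystable and $k\ge k_0$, then for every metric $h$ and every $a\in\fa$
\[\int_X\tr\big(a(R_k(h)-\Id)(\Id-\fC(h))\big)d\nu=0.\]
\end{lemma}

\begin{proof}
The function $\tr a$ is constant. By the definition of $\Hilb(h)$ and \eqref{eq:Cfacts}, the integral equals $\chi^{-1}\tr a_*-\Vol\cdot\tr a$. Decompose $E=\bigoplus E_i$ as in Proposition \ref{prop:sufficiency}. Stable pairs are simple, so the diagonal blocks of $a$ are scalars $a_i$. Thus $\tr a_*=\sum a_i\dim V_i=\chi\Vol\cdot\tr a$.
\end{proof}

\subsection{Approximately balanced metrics}

\begin{proposition}\label{prop:approximate}
Let $(E,\phi)$ be Gieseker-polystable and let $h_\infty$ solve \eqref{eq:hitchinS}. There are smooth $h_\infty$-self-adjoint endomorphisms $A_j$, and inner products $H'_k$ on $H^0(E(k))$ for large $k$, such that $\|Q(H'_k)-\Id\|=O(k^{-\infty})$ and, for every $q$,
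\[\FS(H_k')=h_k^{(q)}+O(k^{-q-1}),\qquad\text{where }h_k^{(q)}=h_\infty\Big(\big(\Id+\sum_{j=1}^qk^{-j}A_j\big)\cdot,\cdot\Big).\]
\end{proposition}

\begin{proof}
The derivative of $\cR_1$ at $h_\infty$ in the direction $h_\infty(A\cdot,\cdot)$ is
\[\cL A=i\Lambda\dbar\partial_{h_\infty}A+c\sum_b[\phi_b,[\phi_b^*,A]].\]
Since $\cR_1(h)$ is $h$-self-adjoint and $\cR_1(h_\infty)=0$, the operator $\cL$ preserves the space of $h_\infty$-self-adjoint endomorphisms. By the K\"ahler identities it is elliptic and formally self-adjoint, and on that space
\[\int_X\tr(A\,\cL A)\,d\nu=\|\dbar A\|_{L^2}^2+c\|[A,\phi]\|_{L^2}^2.\]
So its kernel there is contained in $\fa$. Its image therefore contains every smooth self-adjoint $Y$ such that $\int_X\tr(aY)d\nu=0$ for all $a\in\fa$.

We choose the $A_j$ inductively so that
\begin{equation}\label{eq:induction}
R_k(h_k^{(q)})=\Id+O(k^{-q-2}).
\end{equation}
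For $q=0$ this holds because $\cR_1(h_\infty)=0$. Suppose that it holds for some $q$. By Lemma \ref{lem:Rexpansion} and Taylor's theorem, $R_k(h_k^{(q)})$ has a complete expansion in $1/k$, so it equals $\Id+k^{-q-2}Y+O(k^{-q-3})$ for a smooth $Y$. Letting $k\to\infty$, we see that $Y$ is $h_\infty$-self-adjoint and, by Lemma \ref{lem:unobstructed}, that $\int_X\tr(aY)d\nu=0$ for $a\in\fa$. So there is a self-adjoint $A_{q+1}$ with $\cL A_{q+1}=-Y$. By Lemma \ref{lem:Rexpansion} again,
\[R_k(h_k^{(q+1)})=R_k(h_k^{(q)})+k^{-q-2}\cL A_{q+1}+O(k^{-q-3})=\Id+O(k^{-q-3}).\]
This completes the induction.

By Borel's lemma there are metrics $\widetilde h_k$, for large $k$, with $\widetilde h_k=h_k^{(q)}+O(k^{-q-1})$ for every $q$. Lemma \ref{lem:Rexpansion} and \eqref{eq:induction} give $R_k(\widetilde h_k)=\Id+O(k^{-\infty})$. Put $H'_k=\Hilb(\widetilde h_k)$. Then $\FS(H'_k)=\widetilde h_k+O(k^{-\infty})$ by \eqref{eq:FSHilb}. So the hermitian forms on $E$ that are integrated to define $\Hilb(\FS(H'_k))$ and $H'_k$ have ratio $1+O(k^{-\infty})$, uniformly on non-zero vectors. The same is then true of the two inner products, which is the stated bound on $Q(H'_k)$.
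\end{proof}

\section{Limits of balanced metrics}\label{sec:limits}

\subsection{Hessian estimate}

\begin{proposition}\label{prop:hessian}
Given a bounded set of metrics on $E$, there is a constant $C$, independent of $k$, with the following property. Suppose that $\FS(H)$ lies in this set and that $Q(H)\ge\frac12\Id$. If $u$ is $H$-self-adjoint and $\tr(ua_*)=0$ for all $a\in\fa$, then
\[|u|^2\le Ck^{n+1}f''(0).\]
\end{proposition}

\begin{proof}
The function $\alpha|\phi|^2$ is uniformly bounded, so \eqref{eq:second} gives
\begin{equation}\label{eq:etabound}
\|\eta\|_{L^2}^2+k^{-1}\|[\sigma,\phi]\|_{L^2}^2\le Cf''(0).
\end{equation}
By \eqref{eq:dbar} we have $|\dbar\sigma|^2\le Ck|\eta|^2$. The operator $\sigma\mapsto(\dbar\sigma,[\sigma,\phi])$ on $\End E$ does not depend on $k$ or on the metric. It has injective symbol and kernel $\fa$, and all our metrics are uniformly equivalent. So there is an $a\in\fa$ with
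\[\|\sigma-a\|^2_{L^2}\le C\big(\|\dbar\sigma\|_{L^2}^2+\|[\sigma,\phi]\|^2_{L^2}\big)\le Ckf''(0).\]
Put $v=u-a_*$. Then $\rho v=\eta+(\sigma-a)\rho$, so $|\rho v|^2=|\eta|^2+|\sigma-a|^2$. Since $u$ is orthogonal to $a_*$, \eqref{eq:defQ} and \eqref{eq:Cfacts} give
\[|u|^2\le|v|^2\le2\tr(v^*Qv)\le4\chi\|\rho v\|_{L^2}^2\le Ck^{n+1}f''(0).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:expansion}}
By Theorem \ref{thm:gieseker} balanced metrics exist at every level $k\ge k_0$, so we may assume that $k$ is large. Let $H'_k$ be as in Proposition \ref{prop:approximate} and put $h'_k=\FS(H'_k)$. It is enough to find balanced metrics with $h_k-h'_k=O(k^{-\infty})$ in every $C^m$.

The balanced inner products form a non-empty closed subset of $\cH$. Let
\[H''_k=H'_k(e^{-u}\cdot,\cdot)\]
be one that is nearest to $H'_k$. Note that $u$ is self-adjoint for both inner products. For $a\in\fa$, the curve $t\mapsto H''_k(e^{ta_*}\cdot,e^{ta_*}\cdot)$ consists of balanced inner products. By the first variation formula for distance, it is orthogonal at $t=0$ to the geodesic from $H'_k$ to $H''_k$. This says that $\operatorname{Re}\tr(ua_*)=0$. Replacing $a$ by $ia$, we conclude that $\tr(ua_*)=0$ for all $a\in\fa$.

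Let $f$ be the restriction of $\cK$ to this geodesic, starting at $H'_k$. Then $f'(1)=0$. By \eqref{eq:first} and Proposition \ref{prop:hessian},
\[|f'(0)|\le r\Vol\cdot\|Q(H'_k)-\Id\|\,\|u\|,\qquad f''(0)\ge C^{-1}k^{-n-1}\|u\|^2.\]
If $u\neq0$, substituting these in \eqref{eq:concordant} with $t=1$ gives
\[1-e^{-2r\|u\|}\le Ck^{n+1}\|Q(H'_k)-\Id\|=O(k^{-\infty}).\]
So in all cases $\|u\|=O(k^{-\infty})$.

By \eqref{eq:Gt}, the balanced metric $h_k=\FS(H''_k)$ equals $h'_k(G_1^{-1}\cdot,\cdot)$, where
\[G_1-\Id=\sum_j(e^{u_j}-1)\,s_j(\cdot,s_j)_{h'_k},\qquad\sum_j\|s_j\|_{L^2}^2=r\Vol.\]
To estimate derivatives, cover $X$ by finitely many relatively compact subsets of charts on which $E$ and $L$ are trivial, and write $h_L=e^{-\psi}$ there. On a ball of radius $1/k$ the weight $e^{-k\psi}$ varies by a bounded factor. The Cauchy estimates on such balls show that a holomorphic section $s$ of $E(k)$ satisfies
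\[|\partial^ls|\,e^{-k\psi/2}\le C_lk^{n+l}\|s\|_{L^2},\]
where $\partial^l$ is any coordinate derivative of order $l$. The derivatives of order $l$ of $e^{-k\psi}$ are at most $C_lk^le^{-k\psi}$, and the $h'_k$ form a bounded set. Hence $\|s(\cdot,s)_{h'_k}\|_{C^m}\le C_mk^{2n+m}\|s\|^2_{L^2}$, and so
\[\|G_1-\Id\|_{C^m}\le C_mk^{2n+m}\|u\|=O(k^{-\infty}).\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:bounded}}
By Theorem \ref{thm:gieseker} the pair $(E,\phi)$ is Gieseker-polystable, and hence slope-semistable. The main step is the following.

\begin{lemma}\label{lem:split}
Under the hypotheses of Theorem \ref{thm:bounded}, every saturated invariant subsheaf $F$ with $0<\rk F<r$ and $\mu(F)=\mu(E)$ is the image of an idempotent in $\fa$.
\end{lemma}

\begin{proof}
Take $k$ in the given infinite set, so large that $F(k)$ and $E(k)$ are globally generated without higher cohomology. The top two coefficients of $p_F$ and $p_E$ agree, so $\theta_k(F)=O(k^{-2})$. Let $H=\Hilb(h_k)$, let $u$ be the orthogonal projection onto $H^0(F(k))$, and write $\sigma_k,\eta_k$ for the corresponding $\sigma,\eta$. As $f'(0)=0$ and $\|u\|=1$, inequality \eqref{eq:concordant} and Proposition \ref{prop:slope}(2) give
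\[f''(0)\le2rf'(\infty)=2r\Vol\cdot\theta_k(F)=O(k^{-2}).\]
The $h_k$ are uniformly equivalent to $h_0$, so $|\phi|_{h_k}$ is uniformly bounded and \eqref{eq:etabound} holds. Thus
\[\|\eta_k\|_{L^2}=O(k^{-1}),\qquad\|[\sigma_k,\phi]\|_{L^2}=O(k^{-1/2}).\]
We have no pointwise bound on the curvature of $h_k$. However $\int_X\tr(i\Lambda F_{h_k})d\nu$ is topological, so \eqref{eq:dbar} gives $\|\dbar\rho^*\|^2_{L^2}=O(k)$, and
\[\|\dbar\sigma_k\|_{L^1}\le\|\eta_k\|_{L^2}\|\dbar\rho^*\|_{L^2}=O(k^{-1/2}).\]
Since $0\le\sigma_k\le\Id$ with respect to $h_k$, the $\sigma_k$ are uniformly bounded with respect to $h_0$. A subsequence converges weakly in $L^2$ to some $\sigma_\infty$. By the estimates above, $[\sigma_\infty,\phi]=0$ and $\dbar\sigma_\infty=0$ as a distribution. Hence $\sigma_\infty\in\fa$.

It remains to identify $\sigma_\infty$. We work on the Zariski open set where $F$ is a subbundle, and let $\pi_k$ and $\pi_0$ be the projections onto $F$ that are orthogonal for $h_k$ and $h_0$. The image of $\sigma_k$ lies in $F$, so $0\le\sigma_k\le\pi_k$. As $\fC(h_k)=O(1/k)$ uniformly, the equation $f'(0)=0$ and \eqref{eq:first} give
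\[\int_X\tr\sigma_k\,d\nu=\chi^{-1}h^0(F(k))+O(1/k)=\Vol\cdot\rk F+O(1/k).\]
Therefore $\pi_k-\sigma_k\to0$ in $L^1$. Now
\[(\Id-\pi_0)\sigma_k=0,\qquad\sigma_k\pi_0-\pi_0=(\sigma_k-\pi_k)\pi_0.\]
In the limit $(\Id-\pi_0)\sigma_\infty=0$ and $\sigma_\infty\pi_0=\pi_0$. So $\sigma_\infty$ is an idempotent whose image agrees generically with $F$. Both sheaves are saturated, so they are equal.
\end{proof}

By induction on the rank, as in Proposition \ref{prop:necessity}, the lemma shows that $(E,\phi)$ is slope-polystable. The Hitchin--Kobayashi correspondence provides a solution $h_\infty$ of \eqref{eq:hitchinS}, and Theorem \ref{thm:expansion} provides balanced metrics $h_k^\circ\to h_\infty$ in $C^\infty$. By Corollary \ref{cor:unique}(3),
\[h_k=h_k^\circ(g_k\cdot,g_k\cdot)\qquad\text{for some }g_k\in\Aut(E,\phi).\]
Both sequences of metrics are uniformly equivalent to $h_0$, so $g_k$ and $g_k^{-1}$ are bounded in the finite dimensional space $\fa$. Any subsequence therefore has a further subsequence along which $g_k\to g\in\Aut(E,\phi)$. Along it $h_k$ converges in $C^\infty$ to $h_\infty(g\cdot,g\cdot)$, which solves \eqref{eq:hitchinS}.\qed

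\section{Computing balanced metrics}\label{sec:iteration}

When $\phi=0$, Donaldson's iteration $H\mapsto H(Q(H)\cdot,\cdot)$ \cite{D2} converges to a balanced inner product if one exists. This is due to Seyyedali, in \cite{Se1} for simple bundles and in \cite{Se2} in general. An iteration for Higgs bundles was proposed in \cite{DW}, and its convergence is raised in \cite{GFR}. We prove convergence when the step is shortened by the factor $1/r$, as in the iterative scaling of Darroch--Ratcliff \cite{DR}. We make no claim about the full step.

\begin{theorem}\label{thm:iteration}
Suppose that $(E,\phi)$ has a balanced metric at level $k$. Then for any $H^{(0)}\in\cH$ the sequence
\[H^{(m+1)}=H^{(m)}\big(Q(H^{(m)})^{1/r}\cdot,\cdot\big)\]
converges to a balanced inner product.
\end{theorem}

\begin{proof}
Here $k$ is fixed and constants may depend on it. We first show that $\cK$ decreases. Given $H$ and $u$, put $v=(e^{ru}-\Id)/r$, which is diagonal in the same basis as $u$. Each exponent in $D_t$ and $\widetilde D_t$ is a sum of $r$ eigenvalues of $u$, and by convexity of the exponential
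\[e^{u_{j_1}+\dots+u_{j_r}}-1\le v_{j_1}+\dots+v_{j_r}.\]
Together with $\log y\le y-1$, this shows that $\log(D_1/D_0)$ is at most the derivative at $t=0$ of $\log D_t$ formed with $v$ in place of $u$. The same holds for $\widetilde D_t$. Integrating, and using \eqref{eq:expsum} and \eqref{eq:first}, we get
\[\cK(H_1)-\cK(H)\le\chi^{-1}\big(\tr(Qv)-\tr u\big).\]
A step of the iteration has $u=-\frac1r\log Q$, for which $\tr(Qv)=\frac1r\tr(\Id-Q)=0$. Write $Q_m=Q(H^{(m)})$ and $\epsilon_m=|Q_m-\Id|^2$. The eigenvalues of $Q_m$ lie in $(0,N]$ and sum to $N$, so
\[\cK(H^{(m)})-\cK(H^{(m+1)})\ge\frac1{r\chi}\tr(Q_m-\Id-\log Q_m)\ge C^{-1}\epsilon_m.\]
By Corollary \ref{cor:unique}(1), $\cK$ is bounded below. Hence $\sum\epsilon_m<\infty$, and in particular $|\log Q_m-(Q_m-\Id)|\le C\epsilon_m$ and $|\log Q_m|^2\le C\epsilon_m$.

Let $H_*$ be any balanced inner product, let $d$ be the distance to $H_*$, and put $\Gamma=(1+d^2)^{1/2}$. The curvature of $\cH$ is bounded and non-positive, so Hessian comparison bounds the Hessian of $d^2$ by $C(1+d)$. Thus the Hessian of $\Gamma$ is bounded above on $\cH$. Write $H_*=H^{(m)}(e^{-z}\cdot,\cdot)$, so that $|z|=d(H^{(m)})$. Convexity of $\cK$ along the geodesic from $H^{(m)}$ to $H_*$ gives $\tr((Q_m-\Id)z)\le0$. So the derivative of $\Gamma$ at $H^{(m)}$ in the direction of the next step is
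\[\frac{\tr(z\log Q_m)}{r\,\Gamma(H^{(m)})}\le\frac{C\epsilon_m|z|}{\Gamma(H^{(m)})}\le C\epsilon_m.\]
The squared length of the step is also at most $C\epsilon_m$. By Taylor's theorem,
\begin{equation}\label{eq:fejer}
\Gamma(H^{(m+1)})\le\Gamma(H^{(m)})+C\epsilon_m.
\end{equation}
So the sequence is bounded in $\cH$ and has a limit point, which is balanced because $\epsilon_m\to0$. Now take $H_*$ to be this limit point. By \eqref{eq:fejer}, for every $l$
\[\limsup_m\Gamma(H^{(m)})\le\Gamma(H^{(l)})+C\sum_{m\ge l}\epsilon_m.\]
The right hand side tends to $1$ along a subsequence of $l$. Hence $H^{(m)}\to H_*$.
\end{proof}

\end{document}
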